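\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\epsilon}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\het}{\operatorname{ht}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tp}{\operatorname{top}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
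\numberwithin{equation}{section}

\title{A short proof of the quantum Veldkamp theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Losev, Tsymbaliuk and Vu showed that the center of their even part algebra at a complex root of unity is the tensor product of the Frobenius and Harish-Chandra centers over their intersection. We give a short proof which works over a field of any characteristic. Elements of the algebra are viewed as functionals on Lusztig's idempotented form, and a leading term argument shows that the traces of the restricted simple modules are a basis of the center over the Frobenius center. No Poisson geometry, theory of orders, PI degree computation or normality argument is needed. We also give short proofs of their results on the Azumaya locus and on the locally finite part.
\end{abstract}

\maketitle

\section{Introduction}

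\subsection{The center at roots of unity}\

By a theorem of Veldkamp \cite{ve}, the center of the enveloping algebra of a semisimple Lie algebra in large enough positive characteristic is built from the $p$-center and the Harish-Chandra center. De Concini, Kac and Procesi \cite{dckp} proved an analog for quantum groups at roots of unity of odd order. Tanisaki \cite{t} treated even order, where the answer is more complicated.

Losev, Tsymbaliuk and Vu \cite{ltv} replaced the De Concini-Kac form by the \emph{even part algebra} $U=U^{ev}_\e(\g)$, for which the answer is uniform in the order of $\e$. Its center $Z$ contains two subalgebras:
\begin{itemize}
\item the Harish-Chandra center $Z_{HC}$, the invariants of the Lusztig form;
\item the Frobenius center $Z_{Fr}$, the annihilator of the kernel of the quantum Frobenius homomorphism.
\end{itemize}
Put $Z_\cap=Z_{Fr}\cap Z_{HC}$. It is proved in \cite[\S10.5]{ltv} that $Z\simeq Z_{Fr}\otimes_{Z_\cap}Z_{HC}$ over $\BC$, and the same is expected there in positive characteristic.

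That proof follows \cite{dckp}. One shows that the tensor product is normal, using the geometry of regular elements, and that it is birational to $Z$. The second step needs the PI degree of $U$. This is found by means of symplectic leaves, Poisson orders, maximal orders and a degeneration to a twisted polynomial algebra.

\subsection{Main results}\

Let $\g$ be a semisimple Lie algebra with simple roots $\alpha_i$, fundamental weights $\omega_i$ and Cartan matrix $a_{ij}=(\alpha_i^\vee,\alpha_j)$. Let $k$ be a field and $\e\in k$ a root of unity, with a chosen root $\e^{1/N}\in k$ as in Section \ref{ssec:forms}. Write $\ell_i$ for the order of $\e^{(\alpha_i,\alpha_i)}$. We make the assumption under which $Z_{Fr}$ is defined in \cite{ltv}:
\begin{equation}\label{eq:ell}
\ell_i\geq \max\{2,1-a_{ij}\}\qquad\text{for all } i,j.
\end{equation}
Let $P_\ell=\{\sum n_i\omega_i \mid 0\leq n_i<\ell_i\}$ be the set of restricted weights. The trace of the simple module $L(\lambda)$ defines an element $c_\lambda\in Z_{HC}$.

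\begin{Thm}\label{thm:main}
(a) The elements $c_\lambda$, $\lambda\in P_\ell$, form a basis of $Z$ over $Z_{Fr}$ and a basis of $Z_{HC}$ over $Z_\cap$. Hence multiplication is an isomorphism
\[ Z_{Fr}\otimes_{Z_\cap}Z_{HC}\xrightarrow{\ \sim\ } Z. \]

\noindent
(b) For $k=\BC$, this identifies $\Spec Z$ with $G^d_0\times_{T^d/W}T/W$. Here $G^d$ is the simply connected group with simple roots $\ell_i\alpha_i$, $G_0^d$ is its open Bruhat cell, $T^d$ is its maximal torus, and $T$ is the torus whose character lattice is the weight lattice of $\g$.
\end{Thm}

The idea is as follows. An element of $U$ is a functional on the idempotented form $\hU$, and a central element $z$ satisfies $z(hu)=z(uh)$ for the Chevalley generators $h$. Put $1_\alpha\hU1_\beta$ in degree $\het(\alpha+\beta)$. Then $hu$ and $uh$ have different degrees, which forces the top component of $z$ to lie in $\bigoplus_{\lambda\in P_\ell}Z_{Fr}K^{-2\lambda}$. The top component of $c_\lambda$ is a multiple of $K^{-2\lambda}$, so $z$ expands as a formal series $\sum f_\lambda c_\lambda$. A product of skew derivations extracts the coefficients of this series and shows that it is finite.

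Two further results of \cite{ltv} also have short proofs in this language. They are not used for Theorem \ref{thm:main}.

\begin{Thm}\label{thm:more}
(a) For $k=\BC$, the algebra $U$ is Azumaya at every smooth point of $\Spec Z$, in particular at every point over a regular element of $G^d$.

\noindent
(b) Over any Noetherian base ring as in Section \ref{ssec:forms}, the locally finite part of $U_q^{ev}(\g)$ is exactly the space $O_q[G]$ of matrix coefficients.
\end{Thm}

\subsection{Relation to earlier work}\

The closest predecessor is \cite{t}, which simplifies parts of \cite{dckp} and avoids quantum coadjoint orbits. The perfect pairing with $\hU$ appears there for the untwisted algebra, and in \cite{ltv} for the twisted one. Leading terms of central elements are studied in \cite[\S5]{dckp2} and \cite[\S10]{ltv} for the PBW filtration, which requires computing the center of the degenerate algebra. What is new here is the choice of grading and the finiteness argument of Section \ref{sec:center}.

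Sections \ref{sec:setting} and \ref{sec:frob} contain known facts, which we derive from the textbooks \cite{j,l} so that no result of \cite{ltv} is assumed. Lemma \ref{lem:serre} is a variant of \cite[\S35.4]{l}, and its part (b) goes back to Curtis's theorem on restricted modules.

Theorem \ref{thm:more}(a) originates in \cite{dckp2,bg}. Our proof combines the Frobenius form of Brown, Gordon and Stroppel \cite{bgs} with the link between symmetric and Azumaya algebras studied by Braun \cite{br}. For generic $q$, Theorem \ref{thm:more}(b) is due to Joseph-Letzter and Caldero \cite{jl,c}.

\subsection{Outline}\

Section \ref{sec:setting} realizes $U$ as a space of functionals, and Section \ref{sec:frob} describes $Z_{Fr}$. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:center} and \ref{sec:geom}. Section \ref{sec:more} proves Theorem \ref{thm:more}.

\section{Setting}\label{sec:setting}

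In this section, we define the algebras and set up the duality between $U$ and $\hU$.

\subsection{Integral forms}\label{ssec:forms}\

Let $P\supset Q$ be the weight and root lattices, with $(\alpha,\alpha)=2$ for short roots. Let $\het$ be the linear function with $\het\alpha_i=1$. Choose $N$ with $\frac12(P/2,P/2)\subset\frac1N\BZ$. Let $\CA$ be the localization of $\BZ[v^{\pm1/N}]$ at the elements $v^{2s}-1$ with $1\le s\le\max_i(\alpha_i,\alpha_i)/2$.

Let $\bU$ be the quantum group over $\BQ(v^{1/N})$ with generators $E_i,F_i,K^\xi$ $(\xi\in P/2)$. We use the Hopf structure of \cite[Chapter 4]{j}, with adjoint action $\ad$. The antipode satisfies $S^2(u)=K^{-2\rho}uK^{2\rho}$.

An orientation of the Dynkin diagram defines a skew-symmetric operator $\phi$ on $\BQ P$ by $(\phi\alpha_i,\alpha_j)=\pm(\alpha_i,\alpha_j)/2$ for $i\ne j$, with the plus sign when $i\to j$. Evaluating on simple coroots, we see that $\kappa=1+2\phi$ and $\gamma=1-2\phi$ map $Q$ into $2P$. Put
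\[ \tilde E_i=E_iK^{\phi\alpha_i-\alpha_i},\qquad \tilde F_i=F_iK^{-\phi\alpha_i}. \]
The twisted Hopf structure on $\bU$ has the same antipode and counit, and its coproduct is given by $\Delta'K^\xi=K^\xi\otimes K^\xi$ and
\[ \Delta'\tilde E_i=1\otimes\tilde E_i+\tilde E_i\otimes K^{-\gamma\alpha_i},\qquad
\Delta'\tilde F_i=1\otimes\tilde F_i+\tilde F_i\otimes K^{-\kappa\alpha_i}. \]
Sweedler's notation always refers to $\Delta'$. The corresponding adjoint action satisfies
\begin{equation}\label{eq:ad}
\ad'(\tilde E_i)a=[\tilde E_i,a]K^{\gamma\alpha_i},\qquad \ad'(\tilde F_i)a=[\tilde F_i,a]K^{\kappa\alpha_i}.
\end{equation}

We use the following $\CA$-algebras. The same letters denote their base changes along a homomorphism $\CA\to R$, $v\mapsto q$.
\begin{itemize}
\item The \textbf{even part algebra} $U$ is generated by $\tilde E_i,\tilde F_i,K^{2\lambda}$ $(\lambda\in P)$.
\item The \textbf{twisted Lusztig form} $H$ is generated by the divided powers $\tilde E_i^{(n)},\tilde F_i^{(n)}$ and the $K^{2\lambda}$. Like $U$, it is a Hopf algebra for $\Delta'$.
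\item $\mU^+$ and $\mU^-$ are generated by the $E_i$ and by the $F_i$, respectively. Likewise, $\CN^+$ and $\CN^-$ are generated by the $E_i^{(n)}$ and by the $F_i^{(n)}$.
\item The \textbf{idempotented form} \cite[Chapter 23]{l} is the $H$-bimodule
\[ \hU=\bigoplus_{\lambda\in P}\CN^-1_\lambda\,\CN^+=\bigoplus_{\lambda\in P}\CN^+1_\lambda\,\CN^-. \]
\end{itemize}

For $x\in\bU$ of weight $\nu$, put $\Theta(x)=xK^{-\phi\nu}$. The linear bijection $\Theta$ is multiplicative up to powers of $v^{1/N}$ that depend only on weights. Let $U^+$ and $U^-$ be generated, respectively, by the elements
\[ X_i=\Theta(E_i)=\tilde E_iK^{\gamma\alpha_i},\qquad Y_i=\Theta(F_iK^{\alpha_i})=\tilde F_iK^{\kappa\alpha_i}, \]
and let $U^0$ be spanned by the $K^{2\lambda}$. The commutation relations and the triangular decomposition of $\bU$ give $U=U^-\otimes U^0\otimes U^+$. For a \emph{label} $b=(\mu,\lambda,\nu)\in Q_+\times P\times Q_+$, put
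\[ \hU_b=\CN^-_{-\mu}1_\lambda\,\CN^+_\nu,\qquad U_b=U^-_{-\nu}K^{-2\lambda}U^+_\mu. \]
Thus $\hU=\bigoplus_b\hU_b$ and $U=\bigoplus_bU_b$.

\subsection{The even part algebra as a space of functionals}\

We need three standard properties of the Drinfeld pairing $(\ ,\ )$ of \cite[6.12]{j}.

\smallskip\noindent
(P1) We have $(F_iy,x)=(F_i,E_i)(y,r_i'(x))$, where
\[ r_i'(x_1x_2)=r_i'(x_1)x_2+v^{(\alpha_i,\mu)}x_1r_i'(x_2)\qquad\text{for $x_1$ of weight $\mu$}. \]
The transpose of $x\mapsto xE_i$ is likewise a skew derivation \cite[6.14--6.15]{j}.

\smallskip\noindent
(P2) The pairings $\CN^-_{-\mu}\times\mU^+_\mu\to\CA$ and $\mU^-_{-\nu}\times\CN^+_\nu\to\CA$ are perfect. More precisely, the PBW monomials and the divided power PBW monomials are dual bases up to units.

Indeed, the values lie in $\CA$ because the coproduct preserves Lusztig's integral form. The root vectors $E_\beta,F_\beta$ lie in $\mU^\pm$, since the denominators in the braid operators are units of $\CA$. Their divided powers lie in $\CN^\pm$ \cite[\S41.1]{l}. The duality is \cite[8.29--8.30]{j}, and it forces both families to be $\CA$-bases.

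\smallskip\noindent
(P3) For $x,x'\in\mU^+$ and $y,y'\in\mU^-$ of weights $-\nu,-\nu'$, put
\[ \langle yK^\nu K^\xi x,\ y'K^{\nu'}K^{\xi'}x'\rangle=(y',x)(y,x')\,v^{(2\rho,\nu)-(\xi,\xi')/2}. \]
This bilinear form on $\bU$ satisfies $\langle\ad(h)a,u\rangle=\langle a,\ad(Sh)u\rangle$. See \cite[6.20]{j}, where the proof does not depend on the lattice of the $\xi$.

\begin{Prop}\label{prop:dual}
There is an identification of $U$ with the space of functionals on $\hU$ that vanish on almost all $\hU_b$, with the following properties.

\noindent
(a) $U_b$ is the dual of $\hU_b$. Explicitly, for $a=\Theta(yK^\nu)K^{-2\lambda}\Theta(x)\in U_b$ we have
\begin{equation}\label{eq:pair}
a(y'1_{\lambda'}x')=\delta_{\lambda\lambda'}\,t_b\,(y',x)(y,x'),
\end{equation}
where $t_b$ is a power of $q^{1/N}$ and $t_{(0,\lambda,0)}=q^{(2\rho,\lambda)}$.

\noindent
(b) $H$ acts on $U$ by $\ad'$, and $(\ad'(h)a)(u)=a\big(S(h_{(2)})\,u\,h_{(1)}\big)$.
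\end{Prop}

\begin{proof}
It suffices to work over $\CA$. We have $\ad'(h)\Theta=\Theta\ad(h)$ for all $h\in\bU$. This is clear for $h=K^\xi$. For $h=\tilde E_i$ and $h=\tilde F_i$, both sides send an element $x$ of weight $\nu$ to
\[ v^{(\phi\alpha_i,\nu)}\Theta\big(v^{-(\alpha_i,\nu)}E_ix-xE_i\big)\qquad\text{and}\qquad v^{-(\phi\alpha_i,\nu)}\Theta\big([F_i,x]K^{\alpha_i}\big), \]
respectively. Put $a[u]=\langle\Theta^{-1}a,\Theta^{-1}(uK^{2\rho})\rangle$ for $u\in\bU$. By (P3) and the formula for $S^2$,
\begin{equation}\label{eq:generic}
(\ad'(h)a)[u]=a[S(h_{(2)})uh_{(1)}].
\end{equation}
For $a$ as in (a), we have $a[y'K^\xi x']=t_b\,v^{(\lambda,\xi)}(y',x)(y,x')$ with $t_b$ of the stated form. Define a functional on $\hU$ by \eqref{eq:pair}, so that $a[u]=\sum_\lambda a(u1_\lambda)$. Then (a) follows from (P2).

Over $\BQ(v^{1/N})$, a finitely supported functional $a$ is determined by $a[\,\cdot\,]$, by the linear independence of characters. Its left and right translates are finitely supported, by the relation between $E_i$ and $F_j$. So \eqref{eq:generic} gives the formula in (b) over this field. For $h\in H$ and $a\in U$ the right-hand side is $\CA$-valued on $\hU$. Hence $\ad'(h)a\in U$ by (a).
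\end{proof}

Let $Z$ be the center of $U$, and let $Z_{HC}$ be the subalgebra of $\ad'(H)$-invariants. Part (b) and the antipode axiom give
\begin{equation}\label{eq:move}
a(uh)=(\ad'(h_{(1)})a)(h_{(2)}u).
\end{equation}

\begin{Cor}\label{cor:trace}
An element $a\in U$ lies in $Z_{HC}$ if and only if $a(hu)=a(uh)$ for all $u\in\hU$ and $h\in H$. It lies in $Z$ if and only if this holds for $h=\tilde E_i,\tilde F_i,K^{2\lambda}$.
\end{Cor}

\begin{proof}
By Proposition \ref{prop:dual}(b) and \eqref{eq:move}, invariance under a Hopf subalgebra is equivalent to $a(hu)=a(uh)$ for all $h$ in it. By \eqref{eq:ad}, $Z$ consists of the invariants of the Hopf subalgebra generated by the $\tilde E_i,\tilde F_i,K^{2\lambda}$.
\end{proof}

\section{The Frobenius center $Z_{Fr}$}\label{sec:frob}

From here until Section \ref{ssec:fin}, $R=k$ is a field and $q=\e$ satisfies \eqref{eq:ell}.

\subsection{The quantum Frobenius homomorphism}\

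Put $\alpha_i^*=\ell_i\alpha_i$, $Q^*=\bigoplus\BZ\alpha_i^*$ and $P^*=\bigoplus\BZ\ell_i\omega_i$. These are the simple roots, root lattice and weight lattice of a semisimple Lie algebra $\g^d$. The set $P_\ell$ is a set of representatives for $P/P^*$, and
\begin{equation}\label{eq:one}
\e^{(\xi,\nu)}=1\qquad\text{for }\xi\in2P,\ \nu\in Q^*.
\end{equation}
Let $\hU^*$ and $\CN^{*\pm}$ be the analogs of $\hU$ and $\CN^\pm$ for $\g^d$. Their generators are denoted by $E_i^{*(n)},F_i^{*(n)}$, and their parameters are $\eta_i=\e^{(\alpha_i^*,\alpha_i^*)/2}=\pm1$.

We use Lusztig's theorems \cite[35.1.7--35.1.9]{l}. There is a homomorphism $\Fr^-\colon\CN^-\to\CN^{*-}$ sending $F_i^{(n)}$ to $F_i^{*(n/\ell_i)}$ if $\ell_i\mid n$, and to $0$ otherwise. It has a multiplicative section $F_i^{*(n)}\mapsto F_i^{(n\ell_i)}$. The same holds for $\CN^+$. Finally, there is a homomorphism $\Fr\colon\hU\to\hU^*$ sending $y1_\lambda x$ to $\Fr^-(y)1_\lambda\Fr^+(x)$ if $\lambda\in P^*$, and to $0$ otherwise.

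For dominant $\lambda$, let $L(\lambda)$ be the simple $\hU$-module of highest weight $\lambda$. It is finite dimensional and has a $W$-invariant character. Let $\fu^+\subset\CN^+$ and $\fu^-\subset\CN^-$ be generated by the $E_i$ and by the $F_i$, respectively. Put $J^-=\sum_iF_i\,\CN^-$ and $J^+=\sum_i\CN^+E_i$.

\begin{Lem}\label{lem:serre}
(a) $\Ker\Fr^\pm=J^\pm$.

\noindent
(b) For $\lambda\in P_\ell$, we have $L(\lambda)=\fu^-L(\lambda)_\lambda=\fu^+L(\lambda)_{w_0\lambda}$.
\end{Lem}

\begin{proof}
By symmetry, and since $-w_0P_\ell=P_\ell$, it suffices to treat $\CN^-$. For $i\neq j$, the higher Serre relations \cite[7.1.7]{l} express $F_i^{(m)}F_j$ as a linear combination of the $F_i^{(s)}F_jF_i^{(m-s)}$ with $s\le-a_{ij}$. Here $s<\ell_i$, so $F_i^{(s)}$ is a multiple of $F_i^s$. Thus, for all $i,j,m$,
\begin{equation}\label{eq:serre}
F_i^{(m)}F_j\in\sum_{n\geq0}(\fu^-\cap J^-)F_i^{(n)}.
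\end{equation}

(a) By \eqref{eq:serre}, $J^-$ is a two-sided ideal. It lies in $\Ker\Fr^-$. For $\ell_i\nmid n$ it contains $F_i^{(n)}$, which is a multiple of $F_iF_i^{(n-1)}$. Hence $\CN^-$ is the sum of $J^-$ and the image of the section, and (a) follows.

(b) By \eqref{eq:serre} and induction, $F_i^{(m)}\fu^-\subset\sum_n\fu^-F_i^{(n)}$. The element $F_i^{(n)}$ lies in $\fu^-$ if $n<\ell_i$, and kills $L(\lambda)_\lambda$ otherwise. So $\fu^-L(\lambda)_\lambda$ is stable under $\CN^-$.
\end{proof}

\subsection{Description of $Z_{Fr}$}

\begin{defi}
The \emph{Frobenius center} $Z_{Fr}\subset U$ is the annihilator of $\Ker\Fr$.
\end{defi}

\begin{Rem}
This agrees with the definition in \cite{ltv}. The invariant form used there is $\langle\Theta^{-1}\cdot,\Theta^{-1}\cdot\rangle$, and our extra factor $K^{2\rho}$ only rescales each $\hU_b$. The twisted Frobenius homomorphism used there differs from $\Fr$ by an automorphism of the target.
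\end{Rem}

Since $\Ker\Fr$ is an ideal, $Z_{Fr}$ is $\ad'(H)$-stable. This ideal contains $hu-uh$ for $h=\tilde E_i,\tilde F_i$, and by \eqref{eq:one} also for $h=K^{2\lambda}$. So $Z_{Fr}\subset Z$ by Corollary \ref{cor:trace}.

Let $A^\pm\subset U^\pm$ be the annihilator of $J^\mp$ under \eqref{eq:pair}. By Lemma \ref{lem:serre}(a),
\begin{equation}\label{eq:ZFr}
Z_{Fr}=\bigoplus_{\lambda\in P^*}A^-K^{-2\lambda}A^+.
\end{equation}
By (P1), $A^\pm$ is a joint kernel of skew derivations, hence a subalgebra. All three factors in \eqref{eq:ZFr} are central. So $Z_{Fr}$ is a subalgebra, and it acts on $U$ factor by factor:
\begin{equation}\label{eq:factor}
(f^-K^{-2\lambda}f^+)(a^-K^{-2\lambda'}a^+)=(f^-a^-)K^{-2\lambda-2\lambda'}(f^+a^+).
\end{equation}
In particular, $(Z_{Fr}\cap U_b)\,U_{b'}\subset U_{b+b'}$.

\begin{Lem}\label{lem:D}
Let $y$ be a monomial in the $F_i$ and $x$ a monomial in the $E_i$. Define $D\colon U\to U$ by $(Da)(u)=a(yux)$. For $f\in Z_{Fr}\cap U_b$ and $a\in U_{b'}$, we have $D(fa)\in k^\times f\,D(a)$.
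\end{Lem}

\begin{proof}
The operator $D$ shifts all labels by the same amount, so it suffices to treat a single generator, say $y=F_i$ and $x=1$. By \eqref{eq:pair}, $D$ acts on $U_{b'}$ as $\Theta r_i'\Theta^{-1}$ on the factor $U^+$, up to a nonzero scalar depending only on $b'$. This operator kills $A^+$. Now use \eqref{eq:factor} and (P1).
\end{proof}

\section{The center of the even part algebra}\label{sec:center}

In this section, we prove Theorem \ref{thm:main}(a).

\subsection{Top components}\

Put $1_\alpha\hU1_\beta$ in degree $\het(\alpha+\beta)$. This is a grading of $\hU$ as a vector space. The summand $\hU_b$ with $b=(\mu,\lambda,\nu)$ has degree
\[ \deg b=\het(2\lambda-\mu-\nu)\in\BZ. \]
Give $U_b$ the same degree, and write $\tp(a)$ for the highest nonzero homogeneous component of $a\in U$. By \eqref{eq:factor}, degrees add under multiplication by homogeneous elements of $Z_{Fr}$.

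\begin{Lem}\label{lem:top}
If $0\neq z\in Z$, then $\tp(z)\in\bigoplus_{\lambda\in P_\ell}Z_{Fr}K^{-2\lambda}$.
\end{Lem}

\begin{proof}
Let $n$ be the degree of $\tp(z)$, and let $u\in\hU$ have degree $n+1$. Then $\tilde F_iu$ and $u\tilde E_i$ have degree $n$, while $u\tilde F_i$ and $\tilde E_iu$ have degree $n+2$. By Corollary \ref{cor:trace},
\[ z(\tilde F_iu)=z(u\tilde F_i)=0,\qquad z(u\tilde E_i)=z(\tilde E_iu)=0. \]
So $\tp(z)$ kills
\[ \sum_iF_i\hU+\sum_i\hU E_i=\bigoplus_{\lambda\in P}\big(J^-1_\lambda\,\CN^++\CN^-1_\lambda J^+\big). \]
The annihilator of this space is $\bigoplus_{\lambda\in P}A^-K^{-2\lambda}A^+$. Now apply \eqref{eq:ZFr}.
\end{proof}

For dominant $\lambda$, put $c_\lambda(u)=\tr_{L(\lambda)}(u)$. This functional is finitely supported, so $c_\lambda\in Z_{HC}$ by Corollary \ref{cor:trace}. It vanishes on $1_\alpha\hU1_\beta$ unless $\alpha=\beta$ is a weight of $L(\lambda)$. Hence its top component is $u\mapsto\tr_{L(\lambda)}(u1_\lambda)$. This takes the value $1$ on $1_\lambda$ and kills every $\hU_b$ with $b\neq(0,\lambda,0)$. Thus
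\begin{equation}\label{eq:topc}
\tp(c_\lambda)\in k^\times K^{-2\lambda}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}(a)}\

\emph{Step 1: Linear independence.} For $0\ne f\in Z_{Fr}$, we have $\tp(fc_\lambda)\in Z_{Fr}K^{-2\lambda}$ by \eqref{eq:topc}. These subspaces are independent for $\lambda\in P_\ell$. So the $c_\lambda$ are linearly independent over $Z_{Fr}$.

\smallskip
\emph{Step 2: Formal expansion.} Let $z\in Z$. By Lemma \ref{lem:top} and \eqref{eq:topc}, we can lower the degree of $z$ by subtracting a combination of the $c_\lambda$ with homogeneous coefficients in $Z_{Fr}$. Repeating this, we get
\begin{equation}\label{eq:series}
z=\sum_{\mu\in P_\ell}\sum_bf_{\mu,b}\,c_\mu,\qquad f_{\mu,b}\in Z_{Fr}\cap U_b.
\end{equation}
For each $n$, only finitely many nonzero terms have $\deg b\ge n$. So the sum is finite on each element of $\hU$, and \eqref{eq:series} is an equality of functionals.

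\smallskip
\emph{Step 3: The expansion is finite.} Let $\Lambda$ be the set of $\mu$ for which infinitely many $f_{\mu,b}$ are nonzero, and suppose $\Lambda\neq\emptyset$. After subtracting a finite sum from $z$, we may assume that only $\mu\in\Lambda$ occur in \eqref{eq:series}. Choose $\lambda\in\Lambda$ of maximal height.

By Lemma \ref{lem:serre}(b), some monomial $y$ in the $F_i$ maps $L(\lambda)_\lambda$ onto $L(\lambda)_{w_0\lambda}$, and some monomial $x$ in the $E_i$ maps $L(\lambda)_{w_0\lambda}$ onto $L(\lambda)_\lambda$. Let $D$ be the corresponding operator of Lemma \ref{lem:D}.

The element $y$ lowers heights by $2\het\lambda$. For $\mu\in\Lambda$, the weights of $L(\mu)$ have heights between $-\het\mu$ and $\het\mu$, and $\het\mu\leq\het\lambda$. So $y$ kills every weight space of $L(\mu)$ except possibly the highest one. Therefore $xy$ acts on $L(\mu)$ as $s_\mu1_\mu$ for a scalar $s_\mu$, and $s_\lambda\neq0$. Since $\tr(yux)=\tr(uxy)$, we obtain
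\[ Dc_\mu=s_\mu\tp(c_\mu). \]
In particular, $D$ kills all but at most one of the components of $c_\mu$ in $\bigoplus_{b'}U_{b'}$. Lemma \ref{lem:D} and \eqref{eq:topc} now give
\[ Dz=\sum_{\mu\in\Lambda}\sum_b t_{\mu,b}\,s_\mu\,f_{\mu,b}K^{-2\mu},\qquad t_{\mu,b}\in k^\times. \]
The nonzero terms have pairwise distinct labels $b+(0,\mu,0)$, because the middle entry of $b$ lies in $P^*$. Infinitely many terms with $\mu=\lambda$ are nonzero. This contradicts $Dz\in U$. Hence $Z=\bigoplus_{\lambda\in P_\ell}Z_{Fr}c_\lambda$.

\smallskip
\emph{Step 4: Invariants.} The subalgebra $Z_{Fr}$ is $\ad'(H)$-stable, and $\ad'(h)(fc_\lambda)=(\ad'(h)f)c_\lambda$ since $c_\lambda$ is invariant. Taking invariants in Step 3 gives $Z_{HC}=\bigoplus_{\lambda\in P_\ell}Z_\cap c_\lambda$. Thus $Z_{Fr}\otimes_{Z_\cap}Z_{HC}\to Z$ sends a basis to a basis. \qed

\section{The geometric form}\label{sec:geom}

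In this section, $k=\BC$. We prove Theorem \ref{thm:main}(b) by identifying the three algebras in the tensor product.

Define $\pi\colon U\to\BC[T]$ by $\pi(a)=\sum_\lambda a(1_\lambda)e^\lambda$. It kills $\sum Y_iU+\sum UX_i$. On the complement $U^0$ it is the algebra isomorphism $K^{-2\lambda}\mapsto\e^{(2\rho,\lambda)}e^\lambda$. So $\pi$ is the shifted Harish-Chandra projection, and it is multiplicative on $Z$.

\begin{Prop}\label{prop:geom}
(a) There is an algebra isomorphism $\psi\colon Z_{Fr}\to\BC[G^d_0]$ such that $\psi(a)|_{T^d}=\pi(a)$ and $\psi(Z_\cap)=\BC[G^d]^{G^d}$.

\noindent
(b) The map $\pi$ identifies $Z_\cap\subset Z_{HC}$ with $\BC[T^d]^W\subset\BC[T]^W$.
\end{Prop}

\begin{proof}
\emph{Step 1: The linear map $\psi$.} Put
\[ e_i=\eta_iE_i^*K^{-\phi\alpha_i^*},\qquad f_i=F_i^*K^{\alpha_i^*+\phi\alpha_i^*}. \]
These satisfy the relations of the Chevalley generators of $\g^d$:
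\begin{itemize}
\item If $m$ is the value of $\lambda\in P^*$ on the $i$-th coroot of $\g^d$, then $[e_i,f_i]1_\lambda=\eta_i^{m+1}[m]_{\eta_i}1_\lambda=m1_\lambda$.
\item For $i\neq j$, we have $f_je_i=\e^{(\kappa\alpha_j^*,\alpha_i^*)}e_if_j=e_if_j$ by \eqref{eq:one}.
\item The $s$-th Gaussian binomial in the $(i,j)$ Serre relation is the usual binomial times $\e^{s(\alpha_i^*,\alpha_j^*)}$. Rewriting the relation in the $e$'s or in the $f$'s contributes $\e^{-2s(\phi\alpha_i^*,\alpha_j^*)}$, up to a common factor. The product is $\e^{s(\gamma\alpha_i^*,\alpha_j^*)}=1$.
\end{itemize}
The $e_i1_\lambda$ and $f_i1_\lambda$ generate $\hU^*$, and $\CN^{*\pm}$ have the same graded dimensions as $U(\mathfrak n^d_\pm)$. So $\hU^*$ is the idempotented form of $U(\g^d)$.

View $a\in Z_{Fr}$ as a functional on $\hU^*$, and define $\psi(a)\in U(\g^d)^*$ by $u\mapsto\sum_\lambda a(u1_\lambda)$. Then $\psi$ is a bijection onto
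\[ U(\mathfrak n^d_-)^{\vee}\otimes\BC[T^d]\otimes U(\mathfrak n^d_+)^{\vee}, \]
where $\vee$ denotes the graded dual. This is exactly the space of Taylor series at $1$ of regular functions on $G_0^d=N^d_-T^dN^d_+$. So $\psi\colon Z_{Fr}\to\BC[G_0^d]$ is a linear bijection, and $\psi(a)|_{T^d}=\pi(a)$.

\smallskip
\emph{Step 2: Equivariance.} Let $h=\tilde E_i^{(\ell_i)}$. Modulo terms containing a factor $\tilde E_i$, we have
\[ \Delta'h\equiv1\otimes h+h\otimes K^{-\gamma\alpha_i^*},\qquad S(h)\equiv-hK^{\gamma\alpha_i^*}. \]
Hence $\ad'(h)$ is a derivation of $Z_{Fr}$. By \eqref{eq:one}, $K^{\gamma\alpha_i^*}$ commutes with $\hU^*$. Also, $hK^{\gamma\alpha_i^*}$ acts on $\hU^*$ as a nonzero multiple of $e_i$. So by Proposition \ref{prop:dual}(b), this derivation is a nonzero multiple of $a\mapsto a([\,\cdot\,,e_i])$. Under $\psi$, the latter is the vector field of conjugation by $e_i$. The same holds for $\tilde F_i^{(\ell_i)}$ and $f_i$.

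\smallskip
\emph{Step 3: Multiplicativity.} By Step 2, the span of the functions $\psi(aa')-\psi(a)\psi(a')$ is stable under the conjugation vector fields. These functions vanish on $T^d$, because $\pi$ is multiplicative. Hence they vanish on all conjugates of $T^d$, which are dense. So $\psi$ is multiplicative.

\smallskip
\emph{Step 4: Invariants.} Over $\BC$, the algebra $H$ is generated by $\tilde E_i,\tilde F_i,K^{2\lambda},\tilde E_i^{(\ell_i)},\tilde F_i^{(\ell_i)}$. So $\psi(Z_\cap)$ consists of the conjugation invariant rational functions on $G^d$ that are regular on $G_0^d$. They are regular everywhere, since $G^d_0$ contains a Borel subgroup. This proves (a).

Restriction identifies $\BC[G^d]^{G^d}$ with $\BC[T^d]^W$, so $\pi$ identifies $Z_\cap$ with $\BC[T^d]^W$. Next, $\pi(c_\lambda)$ is the character of $L(\lambda)$. Each dominant weight is uniquely the sum of a weight in $P_\ell$ and a dominant weight in $P^*$. Comparing highest terms, we see that the $\pi(c_\lambda)$, $\lambda\in P_\ell$, form a basis of $\BC[T]^W$ over $\BC[T^d]^W$. Now (b) follows from Theorem \ref{thm:main}(a).
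\end{proof}

Substituting these identifications into Theorem \ref{thm:main}(a) gives Theorem \ref{thm:main}(b).

\section{The Azumaya locus and the locally finite part}\label{sec:more}

\subsection{The Azumaya locus}\

We keep $k=\BC$. For a positive root $\beta$, let $\ell_\beta$ be the order of $\e^{(\beta,\beta)}$. Put $X_\beta=\Theta(E_\beta)$ and $Y_\beta=\Theta(F_\beta K^\beta)$. By (P2), $U$ has a basis of ordered monomials
\[ M_{\mathbf m,\lambda}=\prod_\beta Y_\beta^{m_\beta}\cdot K^{2\lambda}\cdot\prod_\beta X_\beta^{m'_\beta},\qquad \mathbf m=(m_\beta,m'_\beta)_\beta. \]

The subalgebra $Z_{Fr}$ is spanned by the monomials with $\lambda\in P^*$ and $\ell_\beta\mid m_\beta,m'_\beta$. Indeed, $F_\beta\in J^-$, so a divided power PBW monomial lies in $J^-$ as soon as some exponent is not divisible by its $\ell_\beta$. The positive roots of $\g^d$ are the $\ell_\beta\beta$, so by a dimension count the remaining monomials form a basis of $\CN^-/J^-=\CN^{*-}$. The same holds for $\CN^+$, and the claim follows from (P2) and \eqref{eq:ZFr}.

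We use the PBW filtration \cite[Proposition 1.7]{dck} in the following form. There is a total order on the exponents $\mathbf m$, compatible with addition and refining the total height $\sum(m_\beta+m'_\beta)\het\beta$, such that $M_{\mathbf m,\lambda}M_{\mathbf n,\mu}$ is a nonzero multiple of $M_{\mathbf m+\mathbf n,\lambda+\mu}$ plus monomials with smaller exponents. The Cartan factors in $X_\beta,Y_\beta$ do not affect this statement.

\begin{Lem}\label{lem:sym}
The algebra $U$ is free of finite rank over $Z_{Fr}$, and $U\simeq\Hom_{Z_{Fr}}(U,Z_{Fr})$ as $U$-bimodules.
\end{Lem}

\begin{proof}
\emph{Step 1: A Frobenius form.} Let $\mathbf t$ be the exponent with entries $\ell_\beta-1$. The monomials with $\lambda\in P_\ell$ and $m_\beta,m'_\beta<\ell_\beta$ form a basis over $Z_{Fr}$. Let $\tau\colon U\to Z_{Fr}$ be the coefficient of $M_{\mathbf t,0}$. It sends $M_{\mathbf m,\lambda}$ to $M_{\mathbf m-\mathbf t,\lambda}$ if this is a monomial in $Z_{Fr}$, and to $0$ otherwise.

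Let $(\mathbf m,\lambda)$ and $(\mathbf n,\mu)$ index basis elements. Then $\tau(M_{\mathbf m,\lambda}M_{\mathbf t-\mathbf n,-\mu})$ is zero for $\mathbf m<\mathbf n$, and lies in $\BC^\times\delta_{\lambda\mu}$ for $\mathbf m=\mathbf n$. So the form $\tau(aa')$ is perfect. Let $\sigma$ be its Nakayama automorphism, defined by $\tau(aa')=\tau(a'\sigma(a))$. As $\tau$ preserves weights and has central values, $\sigma$ preserves weights and fixes $U^0$ and $Z_{Fr}$.

\smallskip
\emph{Step 2: $\sigma$ is inner.} Let $\mathbf d(a)$ be the largest exponent occurring in $a\neq0$. Choose a monomial $a'$ such that $\tau$ does not kill some leading monomial of $a'\sigma(a)$. Then
\[ \mathbf d(a')+\mathbf d(\sigma(a))=\mathbf d\big(\tau(a'\sigma(a))\big)+\mathbf t=\mathbf d\big(\tau(aa')\big)+\mathbf t\leq\mathbf d(a)+\mathbf d(a'). \]
Hence $\sigma(X_i)=X_ip_i$ and $\sigma(Y_i)=Y_ip_i'$ with $p_i,p_i'\in U^0$. The equation $(X_ip_i)^{\ell_i}=X_i^{\ell_i}$ shows that $p_i$ is a unit of $U^0$, so a multiple of some $K^{2\lambda}$. It then shows that $p_i$ is a scalar with $p_i^{\ell_i}=1$. The same holds for $p_i'$.

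Since $X_iY_i-\e^{-(\alpha_i,\alpha_i)}Y_iX_i$ is a nonzero element of $U^0$, we get $p_ip_i'=1$. Write $p_i=\e^{n_i(\alpha_i,\alpha_i)}$. Then $\sigma$ is conjugation by $g=K^{2\sum n_i\omega_i}$. So the perfect form $\tau(aa'g^{-1})$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:more}(a)]
Let $\m$ be a smooth closed point of $\Spec Z$. Both $U$ and $Z$ are finite and free over the regular ring $Z_{Fr}$. So $U_\m$ is a maximal Cohen-Macaulay $Z_\m$-module. By the Auslander-Buchsbaum formula it is free, say of rank $n$.

The module $\omega=\Hom_{Z_{Fr}}(Z,Z_{Fr})$ is a canonical module of $Z$, so $\omega_\m\simeq Z_\m$ \cite[Theorem 3.3.7]{bh}. Lemma \ref{lem:sym} gives a bimodule isomorphism $U\simeq\Hom_Z(U,\omega)$. Hence there is a $Z_\m$-linear map $t\colon U_\m\to Z_\m$ such that the form $t(aa')$ is symmetric and perfect.

Take dual bases $a_j,a^j$ and put $\Omega=\sum a_j\otimes a^j$. Then $a\Omega=\Omega a$ for all $a\in U_\m$, so $w=\sum a_ja^j$ lies in the center $Z_\m$. As $w\,t(1)=t(w)=n$, the element $w$ is a unit. Thus $w^{-1}\Omega$ is a separability idempotent, and $U_\m$ is Azumaya.

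Finally, $G^d\to T^d/W$ is smooth at regular elements and $T/W$ is an affine space \cite[\S\S6, 8]{st}. By Theorem \ref{thm:main}(b), $\Spec Z$ is smooth over the regular elements.
\end{proof}

\subsection{The locally finite part}\label{ssec:fin}\

Now let $R$ be any Noetherian $\CA$-algebra. The locally finite part $U^{fin}$ consists of all $a\in U$ such that $\ad'(H)a$ is finitely generated over $R$. Let $O_q[G]$ be the space of matrix coefficients of $\hU$-modules $M=\bigoplus_\lambda1_\lambda M$ that are finitely generated over $R$.

We prove that these two spaces of functionals coincide. We do not revisit the standard fact that the resulting product on $O_q[G]$ is the reflection equation product; see \cite[\S\S8--9.1]{ltv}.

\begin{proof}[Proof of Theorem \ref{thm:more}(b)]
A module $M$ as above has finitely many weights, so its matrix coefficients lie in $U$. They span a finitely generated $R$-module, which is $\ad'(H)$-stable by Proposition \ref{prop:dual}(b). Thus $O_q[G]\subset U^{fin}$.

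Conversely, let $a\in U^{fin}$. Choose a finite set $B$ of labels $(\mu,\lambda,\nu)$, closed under decreasing $\mu$ and $\nu$, such that $\ad'(H)a\subset U_B:=\bigoplus_{b\in B}U_b$. Let $H^{\leqslant}$ be the Hopf subalgebra generated by the $\tilde F_i^{(n)}$ and the $K^{2\lambda}$.

The module $U_B$ is stable under $a'\mapsto a'(h\,\cdot\,)$ for $h\in H^{\leqslant}$. By \eqref{eq:move}, it therefore contains $a(\,\cdot\,h)$ for all such $h$. It is also stable under $a'\mapsto a'(\,\cdot\,x1_\lambda)$ for $x\in\CN^+$. The products $x1_\lambda h$ span $\hU$, so $U_B$ contains
\[ M=\{a(\,\cdot\,u)\mid u\in\hU\}. \]
Hence $M$ is finitely generated over $R$. Under right translation it is a $\hU$-module which contains $a$ and satisfies $M=\bigoplus_\lambda1_\lambda M$. Finally, $a(u)=\xi(u\cdot a)$ for the functional $\xi(a')=\sum_\lambda a'(1_\lambda)$ on $M$. So $a\in O_q[G]$.
\end{proof}

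\end{document}
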